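\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of CR rigidity]{A short proof of the rigidity of CR embeddings between Shilov boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{bounded symmetric domain, Shilov boundary, CR embedding, linear fractional map}
\subjclass[2020]{32V40, 32V30, 32M15}

\begin{abstract}
We give a short, self-contained proof of the Kim--Zaitsev rigidity theorem for local CR embeddings between Shilov boundaries of type I bounded symmetric domains of higher rank. The proof works directly with the matrix equation $f^*f=I$ and uses neither moving frames nor extension theorems. It covers all ranks and dimensions allowed in the original theorem and requires only $C^2$ regularity.
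\end{abstract}

\maketitle

\section{Introduction}

The rigidity of maps between open pieces of spheres was discovered by Poincar\'e \cite{P07} and Alexander \cite{A74} in the equidimensional case, and by Webster \cite{W79} in positive codimension. By the work of Faran \cite{Fa86} and Huang \cite{H99}, a nonconstant CR map of class $C^2$ between pieces of spheres in $\C^{n+1}$ and $\C^{n'+1}$ is equivalent to a linear one as long as $n'<2n$.

In higher rank, a second source of rigidity is the cone of tangent vectors of rank one. Ochiai \cite{O70} showed that local biholomorphisms of an irreducible compact Hermitian symmetric space of rank at least two that preserve these cones extend to automorphisms. Results of this kind for Grassmannians of different dimensions are due to Neretin \cite{N99} and Mok \cite{M08}. Showing that the cones are preserved is also the first step in Tsai's rigidity theorem for proper holomorphic maps \cite{T93}.

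For CR embeddings between Shilov boundaries of the type I domains $D_{p,q}$ of higher rank, rigidity was established by Kim and Zaitsev \cite{KiZ13} along different lines. They normalize the Maurer--Cartan forms of source and target through a long sequence of frame changes, integrate to reach the equidimensional case, and conclude by two extension theorems of Kaup and Zaitsev \cite{KZ00,KZ06}. We know of no other proof. More recently, Gao has treated the case where the source is a sphere \cite{G25}. For sources of higher rank, Gao has shown that holomorphic maps preserving Shilov boundaries split off a constant block in a whole series of dimension ranges \cite{G26a,G26b}. The latter results do not determine the remaining block.

The purpose of this paper is to give an elementary proof of the theorem of Kim and Zaitsev, in the following form.

\begin{theorem}\label{main}
Let $1<q<p$ and $q'<p'$ satisfy
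\begin{equation}\label{bound}
p'-q'<2(p-q).
\end{equation}
Let $f$ be a CR embedding of class $C^2$ from a connected open piece $M$ of the Shilov boundary of $D_{p,q}$ into the Shilov boundary of $D_{p',q'}$. Then $f=\varphi\circ\iota$, where $\varphi$ is an automorphism of $D_{p',q'}$ and
$$
\iota(z)=\begin{pmatrix} z&0\\ 0&I_{q'-q}\\ 0&0\end{pmatrix}.
$$
\end{theorem}

For smooth $f$ this is \cite[Theorem~1.1]{KiZ13}. Our proof is organized around the single identity
$$df=P\,dz\,Q,$$
where $P$ and $Q$ are matrix functions. The Levi form gives it on the complex tangent space (\S\ref{s-levi}), and this is the only use of \eqref{bound}. Two differentiations along a CR vector field give it in all directions (\S\ref{s-full}). After a constant block is removed (\S\ref{s-block}) and $Q$ is rescaled, the functions $Q^{-1}$ and $fQ^{-1}$ turn out to be affine in $z$, which yields the theorem (\S\ref{s-rigid}).

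The dimension count in \S\ref{s-levi} is that of \cite[\S4]{KiZ13}, carried out in one step. A frame-free version of it appears in \cite[\S4]{G26a} and \cite[Lemma~2.3]{G26b}. For holomorphic $f$, the constant block of \S\ref{s-block} is obtained in \cite[Theorem~1.1]{G26b} by means of analytic discs. The idea of passing through rank one vectors comes from \cite{T93,M08}, and Lemma~\ref{cartan} is the classical prolongation computation for Grassmannian structures (cf.\ \cite{O70}). Differentiating an identity along CR vector fields is a standard device (see \cite{BER99}). What appears to be new is its use in \S\ref{s-full} to connect the Levi form with the rank one cones. Together with the direct integration that follows, this replaces \cite[\S\S5--8]{KiZ13} and the extension theorems quoted there. None of the results cited above is used in the proof.

\section{Preliminaries and partial Jacobians}

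We set $n:=p-q$ and $n':=p'-q'$. The indices $i,j$ range from $1$ to $p$, the indices $\alpha,\beta$ from $1$ to $q$, and $a,b$ from $1$ to $q'$. All sums are written out. The columns of $z$ and $f$ are denoted by $z_\alpha$ and $f_a$, and $z^*:=\bar z^t$.

The domain and its Shilov boundary are
$$
D_{p,q}=\{z\in\C^{p\times q}: I_q-z^*z>0\},\qquad
S_{p,q}=\{z\in\C^{p\times q}: z^*z=I_q\}.
$$
As an orbit of $U(p)$, the set $S_{p,q}$ is a connected real-analytic manifold. Let $U(p,q)$ be the group preserving the Hermitian form $\diag(I_p,-I_q)$. Each $\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)\in U(p,q)$ defines an automorphism
\begin{equation}\label{aut}
\varphi(z)=(Az+B)(Cz+D)^{-1}
\end{equation}
of $D_{p,q}$, which is holomorphic near the closure and preserves $S_{p,q}$. Left and right multiplications by unitary matrices are special cases.

\begin{example}
The map \eqref{aut} satisfies $d\varphi=(A-\varphi C)\,dz\,(Cz+D)^{-1}$. Hence every map equivalent to $\iota$ has differential of the form $P\,dz\,Q$. On the other hand, the embedding $z\mapsto\diag(z,z)$ of $S_{p,q}$ into $S_{2p,2q}$ doubles the rank of tangent vectors. Thus equality cannot be allowed in \eqref{bound}.
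\end{example}

For $z\in S_{p,q}$, let $N_z:=\ker z^*\subset\C^p$. This space has dimension $n$, and $\Pi:=I_p-zz^*$ is the orthogonal projection onto it. The tangent space of $S_{p,q}$ at $z$ is $\{x: z^*x+x^*z=0\}$, and the complex tangent space consists of the matrices $x$ with all columns in $N_z$. The $(1,0)$ tangent vectors are therefore spanned by
$$
L_{v,\beta}:=\sum_i v_i\frac{\partial}{\partial z_{i\beta}},\qquad v\in N_z,
$$
and a function is CR if it is annihilated by their conjugates $\bar L_{v,\beta}$.

The tangent space also contains $zh$ for every skew-Hermitian $h$, so it spans $\C^{p\times q}$ over $\C$. Hence \emph{the $pq$ forms $dz_{i\alpha}$ are linearly independent over $\C$ at every point of $S_{p,q}$}. Since $\dim_{\mathbb R}S_{p,q}=pq+nq$, they span the annihilator of the $(0,1)$ tangent vectors. A CR function $g$ of class $C^2$ thus satisfies $dg=\sum g_{i\alpha}\,dz_{i\alpha}$ with unique $C^1$ coefficients. These are again CR, as one sees by contracting $\sum dg_{i\alpha}\wedge dz_{i\alpha}=0$ with a $(0,1)$ vector. Applying this to the entries of $f$, we obtain
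$$
df_a=\sum_\alpha J_{\alpha a}\,dz_\alpha,
$$
where the \emph{partial Jacobians} $J_{\alpha a}$ are $p'\times p$ matrices of CR functions of class $C^1$. For $\bar L=\bar L_{v,\beta}$ we then have
\begin{equation}\label{rules}
\bar Lz=0,\qquad \bar LJ_{\alpha a}=0,\qquad
\bar L\Pi=-z_\beta v^*,\qquad \bar Lf_b^*=(J_{\beta b}v)^*.
\end{equation}

From now on the assumptions of Theorem~\ref{main} are in force. Until the last paragraph of the proof, we fix a reference point in $M$ and shrink $M$ to a connected neighborhood of it whenever needed.

\section{Two consequences of Cartan's Lemma}

Cartan's Lemma says that if $\theta_1,\dots,\theta_r$ are linearly independent complex $1$-forms and $\sum_k\eta_k\wedge\theta_k=0$, then each $\eta_k$ lies in their span. (Wedging with all $\theta_l$, $l\ne k$, gives $\eta_k\wedge\theta_1\wedge\dots\wedge\theta_r=0$.) We apply it to the entries of the matrix $dz$. This is the only place where $q>1$ is used.

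\begin{lemma}\label{cartan}
Let $\omega$ and $\psi$ be matrices of complex $1$-forms at a point of $S_{p,q}$.
\begin{enumerate}
\item[(i)] If $\omega\wedge dz=0$, then $\omega=0$. If $dz\wedge\psi=0$, then $\psi=0$.
\item[(ii)] If $\omega$ is $p\times p$, $\psi$ is $q\times q$, $\omega\wedge dz=dz\wedge\psi$ and $\tr\omega=\tr\psi$, then $\psi=\Gamma\,dz$ for some $\Gamma\in\C^{q\times p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal R_i$ and $\mathcal C_\alpha$ be the spans of the entries in the $i$th row and in the $\alpha$th column of $dz$, respectively.

(i) By Cartan's Lemma, the entries of $\omega$ lie in $\mathcal C_1\cap\mathcal C_2=0$, and those of $\psi$ lie in $\mathcal R_1\cap\mathcal R_2=0$.

(ii) The $(i,\alpha)$ entry of the equation reads
\begin{equation}\label{entry}
(\omega_{ii}+\psi_{\alpha\alpha})\wedge dz_{i\alpha}
+\sum_{j\ne i}\omega_{ij}\wedge dz_{j\alpha}
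+\sum_{\beta\ne\alpha}\psi_{\beta\alpha}\wedge dz_{i\beta}=0.
\end{equation}
By Cartan's Lemma, the forms $\omega_{ij}$, $j\ne i$, and $\psi_{\beta\alpha}$, $\beta\ne\alpha$, lie in $\mathcal R_i+\mathcal C_\alpha$. Varying $\alpha$ for the former and $i$ for the latter, we get $\omega_{ij}\in\mathcal R_i$ and $\psi_{\beta\alpha}\in\mathcal C_\alpha$. For $j\ne i$ and $\beta\ne\alpha$, the term $dz_{i\beta}\wedge dz_{j\alpha}$ in \eqref{entry} shows that the coefficient of $dz_{i\beta}$ in $\omega_{ij}$ equals the coefficient of $dz_{j\alpha}$ in $\psi_{\beta\alpha}$. This number therefore depends on neither $\alpha$ nor $i$, and we call it $\Gamma_{\beta j}$.

Replace $\omega$ and $\psi$ by $\omega-dz\,\Gamma$ and $\psi-\Gamma\,dz$. This preserves the hypotheses and makes both matrices diagonal, and we must show that now $\psi=0$. By \eqref{entry}, the form $\sigma_{i\alpha}:=\omega_{ii}+\psi_{\alpha\alpha}$ is a multiple of $dz_{i\alpha}$. The identity $\sigma_{i\alpha}+\sigma_{j\beta}=\sigma_{i\beta}+\sigma_{j\alpha}$, with $j\ne i$ and $\beta\ne\alpha$, then forces $\sigma_{i\alpha}=0$. Hence $\omega=\tau I_p$ and $\psi=-\tau I_q$ for a single form $\tau$, and the trace condition gives $\tau=0$.
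\end{proof}

\section{Determination of $df$ on the complex tangent space}\label{s-levi}

Applying the vectors $L_{u,\alpha}$, $u\in N_z$, to $f^*f=I_{q'}$ gives
\begin{equation}\label{first}
f^*J_{\alpha a}\Pi=0.
\end{equation}
So each $J_{\alpha a}$ maps $N_z$ into the $n'$-dimensional space $\ker f^*$. Apply $\bar L_{v,\beta}$ to the $b$th row of \eqref{first} and multiply on the right by $u\in N_z$. By \eqref{rules}, the result is the Levi form identity
\begin{equation}\label{levi}
(J_{\beta b}v)^*(J_{\alpha a}u)=(f_b^*J_{\alpha a}z_\beta)\,v^*u,
\qquad u,v\in N_z.
\end{equation}
Note that the scalar in parentheses on the right is independent of $u$ and $v$.

Since $f$ is an immersion and $n>0$, one of the matrix functions $J_{\alpha a}$ is nonzero on $N_z$ at the reference point, and hence on all of $M$ after shrinking. We denote this matrix function by $P$.

\begin{lemma}\label{tangent}
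At each $z\in M$ there is a $q\times q'$ matrix $Q$ such that $J_{\alpha a}=Q_{\alpha a}P$ on $N_z$ for all $\alpha,a$. Moreover, $Q$ has rank $q$ and $P$ has rank $p$.
\end{lemma}

\begin{proof}
By \eqref{levi}, there are numbers $\mu>0$ and $Q_{\alpha a}$ with
$$
(Pv)^*(Pu)=\mu\,v^*u,\qquad (Pv)^*(J_{\alpha a}u)=\mu Q_{\alpha a}\,v^*u,
\qquad u,v\in N_z.
$$
Thus $P$ is injective on $N_z$, and $K:=J_{\alpha a}-Q_{\alpha a}P$ maps $N_z$ into the orthogonal complement of $PN_z$ in $\ker f^*$. This complement has dimension $n'-n<n$, so $K$ annihilates a nonzero vector of $N_z$. But by \eqref{levi}, $|Ku|^2$ is a constant multiple of $|u|^2$ on $N_z$. Hence $K=0$ on $N_z$.

It follows that $df(x)=PxQ$ for complex tangent vectors $x$. Take $x=u\xi$ with $0\ne u\in N_z$ and a row vector $\xi\ne0$. Since $df(x)\ne0$, we get $\xi Q\ne0$, so $Q$ has rank $q$.

Finally, \eqref{levi} with $J_{\alpha a}=P$ now gives $f_b^*Pz_\beta=\mu\overline{Q_{\beta b}}$, that is, $f^*Pz=\mu Q^*$. Together with \eqref{first} this yields $f^*P=\mu Q^*z^*$. As $Q^*$ is injective, $\ker P$ is contained in $N_z$, and is therefore zero.
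\end{proof}

\section{Determination of $df$ in the remaining directions}\label{s-full}

\begin{proposition}\label{full}
The matrices $P$ and $Q$ are of class $C^1$ and satisfy $df=P\,dz\,Q$.
\end{proposition}

\begin{proof}
Let $J:=J_{\alpha a}$, fix $z^0\in M$, and let $K$ be the value of $J-Q_{\alpha a}P$ at $z^0$. We claim that $K=0$. By Lemma~\ref{tangent}, it suffices to show that $Kz^0_\beta=0$ for each $\beta$.

Choose a nonzero vector $u\in N_{z^0}$. For $z$ near $z^0$, put
$$
s:=\Pi u\in N_z,\qquad v:=-s/|s|^2,\qquad \bar L:=\bar L_{v,\beta}.
$$
Since $s^*u=|s|^2$, the rules \eqref{rules} give, identically near $z^0$,
$$
\bar Ls=z_\beta,\qquad \bar Lz_\beta=0,\qquad \bar LJ=\bar LP=0.
$$
For $x,y\in\C^{p'}$ write $[x,y]:=xy^t-yx^t$. This expression is bilinear and alternating, and vanishes exactly when $x$ and $y$ are linearly dependent. By Lemma~\ref{tangent}, we have $[Js,Ps]=0$ near $z^0$. Applying $\bar L$ to this identity, and then to the result, we obtain
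$$
[Jz_\beta,Ps]+[Js,Pz_\beta]=0,\qquad [Jz_\beta,Pz_\beta]=0.
$$
Both equations are linear in $J$ and hold trivially with $P$ in place of $J$. At $z^0$ they therefore hold with $K$ in place of $J$. There $s=u$ and $Ku=0$, so
$$
[Kz^0_\beta,Pu]=[Kz^0_\beta,Pz^0_\beta]=0.
$$
The vectors $Pu$ and $Pz^0_\beta$ are linearly independent because $P$ is injective. Hence $Kz^0_\beta=0$, as claimed.

Thus $J_{\alpha a}=Q_{\alpha a}P$ on all of $\C^p$, which means that $df=P\,dz\,Q$. Since $J_{\alpha a}$ and $P\ne0$ are $C^1$, so is $Q$.
\end{proof}

\section{Reduction to the case of equal ranks}\label{s-block}

By Lemma~\ref{tangent}, we have $q'\ge q$.

\begin{proposition}\label{block}
After multiplication on both sides by constant unitary matrices, $f=\diag(g,I_{q'-q})$ near the reference point, where $g$ is a CR embedding into $S_{q+n',q}$.
\end{proposition}

\begin{proof}
Multiplying $f$ and $Q$ on the right by a unitary matrix, we may assume that $Q=(Q',Q'')$, where $Q'$ is an invertible $q\times q$ matrix and $Q''$ vanishes at the reference point. Split $f=(f',f'')$ in the same way and put $G:=(Q')^{-1}Q''$. Then $df''=df'\,G$, and differentiation gives
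$$
0=df'\wedge dG=P\,dz\wedge(Q'\,dG).
$$
Since $P$ is injective, Lemma~\ref{cartan}(i) yields $dG=0$. Hence $G=0$ and $f''$ is constant. Its columns are orthonormal, so multiplying on the left by a unitary matrix we can arrange $f''=\left(\begin{smallmatrix}0\\ I\end{smallmatrix}\right)$. The columns of $f'$ are orthogonal to those of $f''$, so the last $q'-q$ rows of $f'$ vanish.
\end{proof}

The map $g$ satisfies the assumptions of Theorem~\ref{main} with the same $n'$. Furthermore, any automorphism $\varphi$ of $D_{q+n',q}$ of the form \eqref{aut} gives rise to an automorphism of $D_{p',q'}$ sending $\diag(w,I)$ to $\diag(\varphi(w),I)$: enlarge $A,D$ by identity blocks and $B,C$ by zero blocks. Hence the conclusion for $g$ implies that for $f$, after a permutation of rows. We may thus assume $q'=q$.

\section{Rigidity of the embedding}\label{s-rigid}

Let $q'=q$. By Lemma~\ref{tangent} and Proposition~\ref{full}, we have $df=P\,dz\,Q$ with $P$ injective and $Q$ invertible.

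\subsection{Determination of $f$}
Choose $p$ rows of $P$ forming a matrix $P_1$ that is invertible near the reference point. Replacing $(P,Q)$ by $(\lambda P,\lambda^{-1}Q)$, where $\lambda$ is a local $(p+q)$th root of $\det Q/\det P_1$, we may assume that $\det P_1=\det Q$. Then
$$
\omega:=P_1^{-1}dP_1,\qquad \psi:=dQ\,Q^{-1}
$$
have the same trace. The form $P_1\,dz\,Q$ consists of rows of $df$ and so is closed, which means that $\omega\wedge dz=dz\wedge\psi$. By Lemma~\ref{cartan}(ii), $\psi=\Gamma\,dz$ for a matrix function $\Gamma$, which is continuous because $\psi$ is.

With $R:=Q^{-1}$ we now have $dR=-R\Gamma\,dz$ and $d(fR)=(P-fR\Gamma)\,dz$. In other words,
\begin{equation}\label{FE}
dF=E\,dz,\qquad\text{where}\quad
F:=\begin{pmatrix}fR\\ R\end{pmatrix},\quad
E:=\begin{pmatrix}P-fR\Gamma\\ -R\Gamma\end{pmatrix}.
\end{equation}
Differentiating gives $dE\wedge dz=0$, so $dE=0$ by Lemma~\ref{cartan}(i). (If $f$ is only $C^2$, take $dE$ in the sense of distributions. The lemma still applies, since the injective bundle map $\eta\mapsto\eta\wedge dz$ has a smooth left inverse.) Therefore
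$$F=Ez+E_0$$
with constant matrices $E$ and $E_0$.

\subsection{Determination of the automorphism}
Let $H:=\diag(I_{p'},-I_q)$. Since $F^*HF=R^*(f^*f-I_q)R=0$, the identity
$$
(Ez+E_0)^*H(Ez+E_0)=0
$$
holds on an open subset of $S_{p,q}$, and by analyticity on all of $S_{p,q}$. Replacing $z$ by $\zeta z$ with $|\zeta|=1$ and comparing powers of $\zeta$, we find
$$
z^*E^*HE_0=0,\qquad z^*E^*HEz=-E_0^*HE_0,\qquad z\in S_{p,q}.
$$
Every unit vector $u\in\C^p$ is the first column of some $z\in S_{p,q}$. Hence $u^*E^*HE_0=0$, and $u^*E^*HEu$ is a real number $\kappa$ independent of $u$. Consequently,
\begin{equation}\label{gram}
E^*HE_0=0,\qquad E^*HE=\kappa I_p,\qquad E_0^*HE_0=-\kappa I_q.
\end{equation}
As $p>q$, there is a unit vector $u$ with $\Gamma u=0$ at the reference point, and then \eqref{FE} gives $\kappa=|Pu|^2>0$.

By \eqref{gram}, the columns of $E$ and $E_0$ span a subspace of signature $(p,q)$ for $H$. Its $H$-orthogonal complement is positive definite of dimension $p'-p$. Let the columns of $E_1$ form an $H$-orthonormal basis of this complement. Then $U:=(\kappa^{-1/2}E,\;E_1,\;\kappa^{-1/2}E_0)$ belongs to $U(p',q)$, and
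$$
U\begin{pmatrix}z\\ 0\\ I_q\end{pmatrix}
=\kappa^{-1/2}\begin{pmatrix}fR\\ R\end{pmatrix}.
$$
By \eqref{aut}, this says that $f=\varphi\circ\iota$ near the reference point, where $\varphi$ is the automorphism defined by $U$.

We finally return to the original $f$ and $M$. The reference point was arbitrary, so near each point of $M$ the map $f$ has the form $\varphi\circ\iota$. In particular, $f$ is real-analytic. Since $M$ is connected and $\varphi\circ\iota$ is real-analytic on all of $S_{p,q}$, any one of these local identities holds throughout $M$. This proves Theorem~\ref{main}. \qed

\end{document}
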